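\documentclass[notitlepage,11pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}

\begin{document}

\title{On the difference of two fractional Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Musina--Nazarov estimate for the gap between the Navier and the
Dirichlet fractional energies of a compactly supported function. The proof uses Euler's beta
integral and the classical maximum principle, and treats all non-integer orders $m>0$ at once.
It also gives a better bound, with an explicit constant.

\medskip
\footnotesize
\noindent
\textbf{2020 Mathematics Subject Classification:} 47A63; 35A23; 35R11.
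\end{abstract}

\section{Introduction}

Throughout the paper $\Omega\subset\R^n$, $n\ge1$, is a bounded domain with smooth boundary, and
${\cal F}$ is the unitary Fourier transform. For $m>0$ we put
$$
\widetilde H^m(\Omega)=\{u\in H^m(\R^n)\,:\,{\rm supp}\,u\subset\overline\Omega\}.
$$
On this space one considers the quadratic forms of the ``Dirichlet'' (restricted) and of the
``Navier'' (spectral) fractional Laplacians,
$$
Q^D_{m,\Omega}[u]=\int\limits_{\R^n}|\xi|^{2m}|{\cal F}u(\xi)|^2\,d\xi,
\qquad
Q^N_{m,\Omega}[u]=\sum\nolimits_j\lambda_j^m\,|(u,\varphi_j)|^2 .
$$
In the second formula $\{\varphi_j\}$ is an orthonormal basis of $L_2(\Omega)$ such that
$-\Delta\varphi_j=\lambda_j\varphi_j$ in $\Omega$ and $\varphi_j=0$ on $\partial\Omega$.

The two forms agree for integer $m$. For other $m$, Musina and Nazarov \cite{FL,FL2} showed that
$Q^N_{m,\Omega}[u]-Q^D_{m,\Omega}[u]$ has the sign of $(-1)^{\lfloor m\rfloor}$ and tends to zero
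as $\Omega$ exhausts $\R^n$. The main theorem of their subsequent paper bounds the size of this
difference.

\begin{Proposition}\label{P:MN} {\rm(\cite[Theorem 1]{FL3}).}
For a non-integer $m>0$ and for $u\in\widetilde H^m(\Omega)$ with
${\rm supp}\,u\subset B_r\subset B_R\subset\Omega$, $r<R$, one has
\begin{equation}\label{eq:MN}
(-1)^{\lfloor m\rfloor}\big(Q^N_{m,\Omega}[u]-Q^D_{m,\Omega}[u]\big)\le
\frac{C(n,m)\,R^n}{(R-r)^{2n+2m}}\,\|u\|^2_{L_1(\Omega)} .
\end{equation}
\end{Proposition}

The only proof of Proposition \ref{P:MN} known to us is the original one. It uses the
Caffarelli--Silvestre and Stinga--Torrea extensions \cite{CaSi,ST} if $\lfloor m\rfloor$ is even,
and their dual versions from \cite{FL2} if $\lfloor m\rfloor$ is odd. In each case a competitor for
a variational problem in a half-cylinder is constructed, and its weighted energy is estimated
term by term.

We prove the following stronger statement by a direct argument, which needs no extension and does
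not distinguish between the parities.

\begin{Theorem}\label{T:main}
Let $m>0$ be non-integer. If $u\in\widetilde H^m(\Omega)$ and
${\rm dist}({\rm supp}\,u,\partial\Omega)\ge d>0$, then
\begin{equation}\label{eq:main}
\big|Q^N_{m,\Omega}[u]-Q^D_{m,\Omega}[u]\big|\le\frac{c_{n,m}}{d^{\,n+2m}}\,\|u\|^2_{L_1(\Omega)},
\qquad
c_{n,m}=\frac{4^m\,\Gamma(\frac n2+m)}{\pi^{n/2}\,|\Gamma(-m)|}.
\end{equation}
\end{Theorem}

Proposition \ref{P:MN} follows with $C(n,m)=c_{n,m}$: take $d=R-r$ and note that
$R^n/(R-r)^n\ge1$.

Theorem \ref{T:main} is proved in Section \ref{S:proof}. We write both forms as integrals of
resolvents and observe that the difference of the resolvents, applied to $u$, solves a homogeneous
equation in $\Omega$. The maximum principle then gives the estimate. Section \ref{S:cons}, which is
not needed for the proof, deals with the sign of the difference and with the application to the
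Brezis--Nirenberg problem.

The tools are not new. The resolvent representation of fractional powers is due to Balakrishnan
\cite{Ba}. For $0<m<1$ it gives the sign of the difference through operator monotonicity, see
\cite{FG,Fr} and the recent paper \cite{KW}. In the same range of $m$, Bonito, Lei and Pasciak
\cite{BLP} replace the resolvents on $\R^n$ by Dirichlet resolvents on large domains depending on
the spectral parameter, and bound the error in terms of $L_2$-norms.

For higher orders, the closest argument is that of Ignatev, Nazarov, Nichitenko and Tursunbaev
\cite{INNT}, who compare the energies of $f+g$ and $f-g$ for $f,g\ge0$ with $fg=0$. They subtract a
Taylor polynomial in the heat semigroup formula, cancel the integer powers by locality, and obtain a
sign from the parabolic maximum principle. Step 1 below is a resolvent counterpart of their
cancellation. Step 2 is the classical bound for the regular part of a Green function, the elliptic
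form of Kac's principle of not feeling the boundary \cite{Kac}. Our contribution is the observation
that these two devices together yield (\ref{eq:main}). The proof does not rely on the results of
the papers just cited.

As for notation, $B_R=\{x\in\R^n:|x|<R\}$, and $(\cdot,\cdot)$ is the scalar product in $L_2(\R^n)$.
Functions given on $\Omega$ are extended by zero.

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

Suppose first that $u\in{\cal C}^\infty_0(\Omega)$. For $t>0$ let $v^D_t\in{\cal S}(\R^n)$ and
$v^N_t\in{\cal C}^\infty(\overline\Omega)$ solve the problems
$$
(-\Delta+t)v^D_t=u\quad\text{in }\R^n;\qquad\quad
(-\Delta+t)v^N_t=u\quad\text{in }\Omega,\quad v^N_t\big|_{\partial\Omega}=0,
$$
and put $h_t=v^D_t-v^N_t$.

\medskip\noindent
{\bf Step 1: a formula for the difference.} Parseval's identity gives
\begin{equation}\label{eq:res}
\int\limits_{\R^n}\frac{|{\cal F}u(\xi)|^2}{|\xi|^2+t}\,d\xi=(v^D_t,u),\qquad
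\sum\nolimits_j\frac{|(u,\varphi_j)|^2}{\lambda_j+t}=(v^N_t,u).
\end{equation}
Since $u$ vanishes near $\partial\Omega$, we have
$(\Delta^\ell u,\varphi_j)=(-\lambda_j)^\ell(u,\varphi_j)$ for $\ell=0,1,\dots$, and hence
\begin{equation}\label{eq:int}
\int\limits_{\R^n}(-|\xi|^2)^\ell\,|{\cal F}u(\xi)|^2\,d\xi=(\Delta^\ell u,u)
=\sum\nolimits_j(-\lambda_j)^\ell\,|(u,\varphi_j)|^2 .
\end{equation}
In particular, $Q^D_{m,\Omega}[u]$ and $Q^N_{m,\Omega}[u]$ are finite.

Write $m=k+\sigma$ with $k=\lfloor m\rfloor$ and $0<\sigma<1$. Euler's integral
$\int_0^\infty\frac{t^{\sigma-1}}{1+t}\,dt=\frac{\pi}{\sin\pi\sigma}$ and the formula for a finite
geometric sum show that for $\lambda>0$
$$
\frac{\pi}{\sin\pi m}\,\lambda^m
=\int\limits_0^\infty\frac{(-1)^k\lambda^{k+1}t^{\sigma-1}}{\lambda+t}\,dt
=\int\limits_0^\infty t^m\bigg(\sum_{\ell=0}^k\frac{(-\lambda)^\ell}{t^{\ell+1}}
-\frac1{\lambda+t}\bigg)dt .
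$$
Here we take $\lambda=|\xi|^2$ and integrate against $|{\cal F}u(\xi)|^2d\xi$, or take
$\lambda=\lambda_j$ and sum with the weights $|(u,\varphi_j)|^2$. The integrand has constant sign,
so Tonelli's theorem applies. By (\ref{eq:res}) and (\ref{eq:int}), the result is
$$
\frac{\pi}{\sin\pi m}\,Q^X_{m,\Omega}[u]
=\int\limits_0^\infty t^m\bigg(\sum_{\ell=0}^k\frac{(\Delta^\ell u,u)}{t^{\ell+1}}
-(v^X_t,u)\bigg)dt,\qquad X=D,N .
$$
Both integrals converge absolutely, and they contain the same sum over $\ell$. Therefore
\begin{equation}\label{eq:diff}
Q^N_{m,\Omega}[u]-Q^D_{m,\Omega}[u]=\frac{\sin\pi m}{\pi}\int\limits_0^\infty t^m\,(h_t,u)\,dt .
\end{equation}

\noindent
{\bf Step 2: the maximum principle.} From
$(|\xi|^2+t)^{-1}=\int_0^\infty e^{-t\tau}e^{-\tau|\xi|^2}d\tau$ and the Fourier transform of the
Gaussian we get the usual representation
$$
v^D_t(x)=\int\limits_{\R^n}G_t(|x-y|)\,u(y)\,dy,\qquad
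G_t(\rho)=\int\limits_0^\infty e^{-t\tau}\,\frac{e^{-\rho^2/(4\tau)}}{(4\pi\tau)^{n/2}}\,d\tau .
$$
The function $G_t$ is positive and decreasing, so
$|h_t|=|v^D_t|\le G_t(d)\|u\|_{L_1(\Omega)}$ on $\partial\Omega$. In $\Omega$ we have
$\Delta h_t=th_t$, whence $\Delta|h_t|^2=2|\nabla h_t|^2+2t|h_t|^2\ge0$. By the maximum principle,
the bound for $|h_t|$ holds in the whole of $\Omega$. Thus
\begin{equation}\label{eq:max}
|(h_t,u)|\le G_t(d)\,\|u\|^2_{L_1(\Omega)} .
\end{equation}
Integrating first in $t$ and then substituting $z=d^2/(4\tau)$, we find
\begin{equation}\label{eq:gamma}
\int\limits_0^\infty t^mG_t(d)\,dt
=\frac{\Gamma(m+1)}{(4\pi)^{n/2}}\int\limits_0^\infty\frac{e^{-d^2/(4\tau)}}{\tau^{\frac n2+m+1}}\,d\tau
=\Gamma(m+1)\,\frac{4^m\,\Gamma(\frac n2+m)}{\pi^{n/2}\,d^{\,n+2m}} .
\end{equation}
Since $\Gamma(m+1)|\sin\pi m|/\pi=1/|\Gamma(-m)|$, formulae (\ref{eq:diff})--(\ref{eq:gamma}) prove
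(\ref{eq:main}) for smooth $u$.

\medskip\noindent
{\bf Step 3: approximation.} For a general $u$, let $u_\eps\in{\cal C}^\infty_0(\Omega)$ be its
mollification of radius $\eps<d/2$. Then $u_\eps\to u$ in $H^m(\R^n)$ and in $L_1(\Omega)$. By
(\ref{eq:main}) for $u_\eps-u_\delta$, with $d/2$ in place of $d$, we have
$Q^N_{m,\Omega}[u_\eps-u_\delta]\to0$ as $\eps,\delta\to0$. Hence $Q^N_{m,\Omega}[u_\eps-u]\to0$ by
Fatou's lemma. It remains to write (\ref{eq:main}) for $u_\eps$, with $d-\eps$ in place of $d$, and
to let $\eps\to0$.
\QED

\section{The sign of the difference and the Brezis--Nirenberg effect}\label{S:cons}

Formula (\ref{eq:diff}) also recovers the sign rule of \cite{FL,FL2} for $m>0$, in its non-strict form.

\begin{Corollary}
Under the assumptions of Theorem \ref{T:main},
$$
0\le(-1)^{\lfloor m\rfloor}\big(Q^N_{m,\Omega}[u]-Q^D_{m,\Omega}[u]\big)
\le\frac{c_{n,m}}{d^{\,n+2m}}\,\|u\|^2_{L_1(\Omega)} .
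$$
\end{Corollary}

\proof
Only the first inequality needs a proof, and by Step 3 we may take $u\in{\cal C}^\infty_0(\Omega)$.
Put $a_t(f,g)=(\nabla f,\nabla g)+t(f,g)$ for $f,g\in H^1(\R^n)$. Testing the equation
$\Delta h_t=th_t$ in $\Omega$ with $v^N_t$ gives $a_t(h_t,v^N_t)=0$. Hence
$$
(h_t,u)=a_t(h_t,v^D_t)=a_t(h_t,h_t)\ge0 .
$$
Since $(-1)^{\lfloor m\rfloor}\sin\pi m>0$, the claim follows from (\ref{eq:diff}).
\QED

Finally, let $0\in\Omega$ and $0<m<\frac n2$. In \cite[Section 3]{FL3} the method of Brezis and
Nirenberg \cite{BN} is applied to critical equations with the Navier fractional Laplacian. There
Proposition \ref{P:MN} enters at one point only, to estimate the energy of the test functions
$$
U_\eps(x)=\eta(x)\,(\eps^2+|x|^2)^{\frac{2m-n}2},
$$
where $\eta\in{\cal C}^\infty_0(\Omega)$ is a fixed cutoff. These functions are supported in
${\rm supp}\,\eta$ and are dominated by $|\eta(x)|\,|x|^{2m-n}\in L_1(\Omega)$. So, whatever the
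parity of $\lfloor m\rfloor$, Theorem \ref{T:main} gives
$$
Q^N_{m,\Omega}[U_\eps]=Q^D_{m,\Omega}[U_\eps]+O(1)\qquad\text{as }\eps\to0,
$$
which is the estimate required in the existence proof of \cite{FL3}.

\footnotesize
\begin{thebibliography}{99}

\bibitem{Ba}
A.V. Balakrishnan, Fractional powers of closed operators and the semigroups generated by them,
Pacific J. Math. {\bf 10} (1960), 419--437.

\bibitem{BLP}
A. Bonito, W. Lei and J.E. Pasciak, Numerical approximation of the integral fractional Laplacian,
Numer. Math. {\bf 142} (2019), 235--278; arXiv:1707.04290.

\bibitem{BN}
H. Brezis and L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical
Sobolev exponents, Comm. Pure Appl. Math. {\bf 36} (1983), 437--477.

\bibitem{CaSi}
L. Caffarelli and L. Silvestre, An extension problem related to the fractional Laplacian,
Comm. Partial Differential Equations {\bf 32} (2007), 1245--1260.

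\bibitem{Fr}
R.L. Frank, Eigenvalue bounds for the fractional Laplacian: a review, arXiv:1603.09736.

\bibitem{FG}
R.L. Frank and L. Geisinger, Refined semiclassical asymptotics for fractional powers of the Laplace
operator, J. Reine Angew. Math. {\bf 712} (2016), 1--37.

\bibitem{INNT}
E. Ignatev, A.I. Nazarov, P. Nichitenko and A. Tursunbaev, Truncations for fractional Laplacians,
preprint (2026), arXiv:2608.05433.

\bibitem{Kac}
M. Kac, Can one hear the shape of a drum?, Amer. Math. Monthly {\bf 73} (1966), no.~4, part II, 1--23.

\bibitem{KW}
M. Kwa\'snicki and J. Wszo{\l}a, Dirichlet--Neumann bracketing for nonlocal operators,
preprint (2026), arXiv:2609.24892.

\bibitem{FL}
R. Musina and A.I. Nazarov, On fractional Laplacians,
Comm. Partial Differential Equations {\bf 39} (2014), 1780--1790.

\bibitem{FL2}
R. Musina and A.I. Nazarov, On fractional Laplacians -- 2,
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 33} (2016), 1667--1673.

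\bibitem{FL3}
R. Musina and A.I. Nazarov, On fractional Laplacians -- 3,
ESAIM Control Optim. Calc. Var. {\bf 22} (2016), 832--841. Statements are numbered as in
arXiv:1503.00271.

\bibitem{ST}
P.R. Stinga and J.L. Torrea, Extension problem and Harnack's inequality for some fractional
operators, Comm. Partial Differential Equations {\bf 35} (2010), 2092--2122.

\end{thebibliography}

\end{document}
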